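\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAprime}{Theorem A$'$}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{const}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title{The concordance lightbulb theorem by spinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Yildiz and of Davis--Nagel--Park--Ray, every knot of winding number one in $S^1\times S^2$ is smoothly concordant to $S^1\times\{pt\}$. We give a proof in which the annulus is written down by a formula. Rotating the knot around the $S^1$ factor while pushing it into $S^1\times D^3$ sweeps out an annulus ending on the graph of a map $S^1\to D^3$. In polar coordinates about this graph, the annulus is a concordance to the graph of a map $S^1\to S^2$. The argument needs only calculus and the fundamental groups of $S^1$ and $S^2$. We also give a short proof of the rational version of the theorem.
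\end{abstract}

\maketitle

\section{Introduction}

Two knots in $S^1\times S^2$ are \emph{concordant} if they are the ends of a smoothly embedded annulus in $S^1\times S^2\times I$. The degree of the projection of a knot to the $S^1$ factor is its \emph{winding number}, and it is a concordance invariant. The simplest knot of winding number one is the \emph{Hopf knot} $H=S^1\times\{pt\}$.

Friedl, Nagel, Orson and Powell~\cite{FNOP19} used surgery theory to join every winding number one knot to $H$ by a locally flat annulus. The smooth statement was established independently by Yildiz~\cite[Theorem~2]{Yil18} and by Davis, Nagel, Park and Ray~\cite[Theorem~A]{DNPR18}, who also report an unpublished proof by Piccirillo. The purpose of this note is to give a more elementary proof.

\begin{thmA}[Smooth concordance lightbulb theorem]
Let $K$ be a knot in $S^1\times S^2$. If $K$ has winding number $1$, then it is smoothly concordant to $H$. If $K$ has winding number $-1$, then it is smoothly concordant to the reverse of $H$.
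\end{thmA}

The proof in~\cite{DNPR18} builds a cobordism from a Kirby diagram, shows by handle slides that it is a product, and controls the resulting boundary identification with Gluck's computation of the mapping class group of $S^1\times S^2$. The simplest earlier proof that we know of is that of Yildiz, which is retold in~\cite[Section~2]{Mil19} and~\cite[Section~2]{KM21}. There a homotopy from $K$ to $H$ is decomposed into isotopies and crossing changes, and each crossing change is replaced by a band move that splits off a meridian. The meridians are carried through the rest of the homotopy, freed by sliding over the $0$-framed surgery curve, and capped off. Akbulut and Yildiz~\cite{AY19} later showed that these concordances are invertible.

Our proof uses no general position, diagrams, bands or handles. Rotate $K$ around the $S^1$ factor while shrinking the $S^2$ factor, so that it sweeps out an embedded annulus in $S^1\times D^3$. Stop the point $K(t)$ at a moment when its $S^1$ coordinate equals its parameter $t$. Having winding number one means precisely that this stopping time can be chosen continuously around the knot. The annulus then ends on the graph of a map $S^1\to D^3$, and polar coordinates about that graph turn $S^1\times D^3$ into $S^1\times S^2\times I$.

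The spinning is borrowed from Giffen, whose \emph{shift-spinning} joins a winding number one knot in a solid torus to the core by a topological annulus; see~\cite[Appendix~A]{Mel24} and~\cite{Anc21}. His annulus spins forever and need not be locally flat along the core. What we add is that one can stop in finite time, on a graph, and so remain in the smooth category. The plan of finding the annulus in another $4$-manifold, which is then recognized as a product, is already present in~\cite{FNOP19} and~\cite{DNPR18}; in the former, the product appears as the exterior of two circles in $S^1\times S^3$.

Working in $S^1\times D^3$ also gives a quick proof of the companion result for other winding numbers~\cite[Theorem~A$'$ and Section~3]{DNPR18}. The remaining theorems of that paper, which distinguish concordance classes, are not treated here.

\begin{thmAprime}
Let $K$ be a knot in $S^1\times S^2$ with winding number $w\neq0$, and let $R$ be a ring in which $w$ is invertible, such as $\Q$. Then $K$ is $R$-concordant to $H$.
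\end{thmAprime}

\subsection*{Outline}
Section~\ref{sec:prelims} fixes the definitions. Section~\ref{sec:hopf} constructs the annulus and proves Theorems~A and~A$'$.

\section{Preliminaries}\label{sec:prelims}

All maps are smooth. We write $S^1=\R/\Z$ and $I=[0,1]$, and $D^3\subset\R^3$ is the unit ball, with boundary $S^2$. A \emph{knot} is an embedding $K\colon S^1\to S^1\times S^2$, and its \emph{reverse} is $t\mapsto K(-t)$. The Hopf knot is $H(t)=(t,n)$ for a fixed point $n\in S^2$.

An embedding of $S^1\times I$ in a $4$-manifold is \emph{proper} if it meets the boundary exactly along $S^1\times\{0,1\}$ and does so transversely. A \emph{concordance} from $K_0$ to $K_1$ is a proper embedding $A\colon S^1\times I\to S^1\times S^2\times I$ with $A(t,i)=(K_i(t),i)$ for $i=0,1$. Concordance is an equivalence relation, and isotopic knots are concordant.

The following weaker relation is needed only for Theorem~A$'$.

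\begin{definition}
Knots $K_0$ and $K_1$ are \emph{$R$-concordant} if there exist
\begin{enumerate}
\item a compact oriented $4$-manifold $W$ with $\partial W=\partial^-W\sqcup\partial^+W$ and $H_*(W,\partial^\pm W;R)=0$,
\item diffeomorphisms $\phi^\pm\colon\partial^\pm W\to S^1\times S^2$, with $\phi^+$ preserving and $\phi^-$ reversing orientation, and
\item a proper embedding $A\colon S^1\times I\to W$ with $\phi^-(A(t,0))=K_0(t)$ and $\phi^+(A(t,1))=K_1(t)$.
\end{enumerate}
\end{definition}

\section{Concordance to the Hopf knot}\label{sec:hopf}

We first construct the annulus in $S^1\times D^3$.

\begin{const}\label{const:spin}
Let $K$ have winding number $1$, and write
\[
K(t)=\bigl(t+f(t),\,p(t)\bigr),\qquad f\colon S^1\to\R,\quad p\colon S^1\to S^2.
\]
This is possible because subtracting $t$ from the first coordinate of $K$ leaves a map of degree zero, which lifts to $\R$. After adding an integer to $f$ we have $f>0$. Then $(t,s)\mapsto\bigl(K(t),(1-s)f(t)\bigr)$ embeds $S^1\times I$ in $S^1\times S^2\times[0,\infty)$. Compose with the diffeomorphism
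\[
S^1\times S^2\times[0,\infty)\to S^1\times(D^3\setminus\{0\}),\qquad (z,y,u)\mapsto(z-u,\,e^{-u}y),
\]
to obtain the embedding
\[
a\colon S^1\times I\to S^1\times D^3,\qquad a(t,s)=\bigl(t+sf(t),\;e^{(s-1)f(t)}p(t)\bigr).
\]
It meets $S^1\times S^2$ transversely, and only along $a(t,1)=K(t)$. Its other end is the graph $a(t,0)=(t,c(t))$ of the map $c=e^{-f}p$, which satisfies $|c|<1$.
\end{const}

Polar coordinates about this graph are given by
\[
\pi\colon S^1\times S^2\times I\to S^1\times D^3,\qquad \pi(z,y,r)=\bigl(z,\;c(z)+r(y-c(z))\bigr).
\]

\begin{lemma}\label{lem:lift}
There is a proper embedding $A\colon S^1\times I\to S^1\times S^2\times I$ with $\pi\circ A=a$. It is a concordance to $K$ from a knot of the form $t\mapsto(t,g(t))$.
\end{lemma}

\begin{proof}
Write $a=(z,x)$, regarding $z$ and $x$ as functions of $(t,s)$. Since $x-c(z)$ vanishes at $s=0$, Taylor's theorem gives a smooth map $v\colon S^1\times I\to\R^3$ with
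\[
x=c(z)+sv.
\]
This $v$ is nowhere zero. Indeed, a zero with $s>0$ would give $a(t,s)=a(z,0)$, whereas $a$ is injective. At $s=0$ we have $\partial_sa=f\,\partial_ta+(0,v)$, so $v\neq0$ there because $a$ is an immersion.

Let $y=c(z)+\lambda v$, with $\lambda>0$, be the point where the ray from $c(z)$ in the direction $v$ meets $S^2$. The function $\lambda$ is smooth, since it is the positive root of the quadratic equation $|c(z)+\lambda v|^2=1$, whose two roots have opposite signs and so are simple. The point $x$ of this ray lies in $D^3$, and it lies in $S^2$ exactly when $s=1$. Hence $s\leq\lambda$, with equality exactly when $s=1$. Define
\[
A(t,s)=(z,\;y,\;s/\lambda).
\]
Then $\pi\circ A=(z,c(z)+sv)=a$. As $a$ is an injective immersion, so is $A$, and therefore $A$ is an embedding.

The last coordinate of $A$ is $0$ exactly when $s=0$, and $1$ exactly when $s=1$. At $s=0$ its $s$-derivative is $1/\lambda\neq0$. At $s=1$, transversality follows from that of $a=\pi\circ A$, because $\pi$ carries $S^1\times S^2\times\{1\}$ to the boundary of $S^1\times D^3$. Thus $A$ is proper. Its ends are $A(t,1)=(K(t),1)$ and $A(t,0)=(t,g(t),0)$, where $g(t)=y(t,0)$.
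\end{proof}

\begin{proof}[Proof of Theorem~A]
Suppose that $K$ has winding number $1$. By Lemma~\ref{lem:lift}, it is concordant to the graph of a map $g\colon S^1\to S^2$. Since $S^2$ is simply connected, $g$ is smoothly homotopic to the constant map $n$. The graphs of the maps in this homotopy are all embedded, so they form an isotopy ending at $H$. Hence $K$ is concordant to $H$.

If $K$ has winding number $-1$, take a concordance from $H$ to the reverse of $K$ and precompose it with $(t,s)\mapsto(-t,s)$.
\end{proof}

\begin{remark}
The vector $v$ has a direct meaning. Regard $t$ and $z=t+sf(t)$ as real numbers. The curve $\gamma(t)=e^{-t-f(t)}p(t)$ is a lift of $K$ to the universal cover $\R^3\setminus\{0\}$ of $S^1\times S^2$, and substitution gives
\[
sv=e^{z}\bigl(\gamma(t)-\gamma(z)\bigr),\qquad v(t,0)=-f(t)e^{t}\gamma'(t).
\]
So the concordance is made from the chords of the lifted knot, and the graph on which it ends comes from the tangent vectors.
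\end{remark}

For Theorem~A$'$ the cobordism need not be a product, so it is enough to push the knot inwards without spinning it.

\begin{proof}[Proof of Theorem~A$'$]
Orient $X=S^1\times D^3$ so that its oriented boundary is $S^1\times S^2$. A tubular neighborhood of $K$ and a collar of $\partial X$ give coordinates $S^1\times D^2\times[0,3]$ on a region of $X$, in which the last coordinate vanishes on $\partial X$ and $K(t)=(t,0,0)$. Let $B\subset D^2\times[0,3]$ be the ball of radius $1/2$ centered at $(0,3/2)$. Set
\[
N=S^1\times B,\qquad W=X\setminus\operatorname{int}N,\qquad \partial^+W=\partial X,\qquad\partial^-W=S^1\times\partial B.
\]
Take $\phi^+=\Id$ and $\phi^-=\Id\times\psi$, where $\psi\colon\partial B\to S^2$ is a diffeomorphism sending $(0,1)$ to $n$. Composing $\psi$ with a reflection fixing $n$ if necessary, we arrange that $\phi^-$ reverses orientation. Then $A(t,s)=(t,0,1-s)$ is a proper embedding in $W$ with $\phi^-(A(t,0))=H(t)$ and $\phi^+(A(t,1))=K(t)$.

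Up to homotopy equivalence, the inclusion $N\to X$ is a map of circles of degree $w$. Since $w$ is invertible in $R$, the homology and cohomology of $(X,N)$ with coefficients in $R$ vanish. By excision the same holds for $(W,\partial^-W)$. Poincar\'e--Lefschetz duality then gives
\[
H_*(W,\partial^+W;R)\cong H^{4-*}(W,\partial^-W;R)=0.\qedhere
\]
\end{proof}

\end{document}
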